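\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NS}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\src}{\mathbf{s}}
\newcommand{\tgt}{\mathbf{t}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Compact regularisations of Lie algebroids]{Compact regularisations of integrable Lie algebroids and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
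\begin{abstract}
We show that a Lie algebroid over a closed manifold can be regularised by a compact foliated space if and only if it is integrable. Regularisation by a foliated closed manifold may be impossible, even for algebroids that are locally $b^k$-tangent bundles.

We also study overtwisted contact forms on arbitrary Lie algebroids over closed manifolds. Their Reeb vector fields have either a non-constant contractible periodic orbit or a zero with a non-zero imaginary normal eigenvalue. An elliptic contact $3$-manifold shows that the second alternative is needed.
\end{abstract}
\maketitle

\section{Introduction}

Many singular geometric structures become non-singular once the tangent bundle is replaced by a suitable Lie algebroid $\A\to M$. The singularities are then carried by the anchor $\rho:\A\to TM$. Del Pino and Witte \cite{dPW22} showed that, in several important cases, these too can be removed. To a $b^k$-tangent bundle with coorientable hypersurface, their Theorem 1.1 associates a foliation $\F$ of $M\times\NS^1$ and a Lie algebroid submersion $T\F\to\A$ which is a fibrewise isomorphism. They call this a regularisation, and they give similar constructions for elliptic and self-crossing singularities. Their applications to dynamics depend on the compactness of the total space.

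In this article we determine which Lie algebroids have a compact regularisation. We allow the total space to be a compact foliated space, so the leaves are smooth but the transversals need not be manifolds (Definition \ref{def:reg}).

\begin{theorem}\label{thm:main}
A Lie algebroid $\A$ over a closed manifold $M$ admits a compact regularisation $\pi:\Lambda\to M$ if and only if it is integrable. If $\A$ is integrated by a Hausdorff Lie groupoid, then $\pi$ can be chosen to be open.
\end{theorem}

The theorem applies whenever the anchor is injective on a dense open set, since such algebroids are integrable \cite{Deb01,CF03}. No local model for the singularities is needed. As in \cite{dPW22}, symplectic forms, contact forms and distributions on $\A$ lift to foliated structures of the same kind on $\Lambda$. Openness is the topological substitute for being a submersion, and it cannot always be achieved (Example \ref{ex:edge}).

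A non-compact analogue is the equivalence between integrability and the existence of suitable complete actions \cite{Alv20}. Our construction uses separated nets, as does the realisation of manifolds of bounded geometry as leaves by \'Alvarez L\'opez and Barral Lij\'o \cite{AB15,AB20}.

\subsection{Smooth regularisations}

It is natural to ask whether $\Lambda$ can be a closed manifold submersing onto $M$. This fails just outside the class treated in \cite{dPW22}. An algebroid is \textbf{of $b^k$-type} if it is locally one of Scott's $b^k$-tangent bundles \cite{Sco16}. Such algebroids are studied in \cite{Fra23,BdPW23}. They have holonomy along their hypersurface $Z$, which we record in a local system $\mathcal W_Z$ of rank $k$. For $b^k$-tangent bundles, $\mathcal W_Z$ is constant.

\begin{theorem}\label{thm:smooth}
Let $M$ be a closed manifold.
\begin{enumerate}
\item An algebroid of $b^k$-type has a smooth compact regularisation, of codimension $k^2$, if $\mathcal W_Z$ extends to a local system on $M$. The hypersurface need not be coorientable.
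\item If $\dim M\ge3$ and $k\ge2$, there is an algebroid of $b^k$-type on $M$, with $Z$ coorientable, that has no smooth compact regularisation of any codimension.
\end{enumerate}
\end{theorem}

We do not obtain a full characterisation of the algebroids with a smooth, or with an open, compact regularisation.

\subsection{Singular Reeb dynamics}

Hofer \cite{Hof93} and Albers--Hofer \cite{AH09} proved the Weinstein conjecture for closed overtwisted contact manifolds. Their method has been adapted to contact foliations \cite{dPP18}, to virtually contact structures \cite{BWZ17}, and to $b^k$-contact forms that are invariant near $Z$ \cite{MO21}. In \cite[Section 6]{dPW22}, regularisation yields a non-constant periodic orbit for overtwisted $b^k$-contact and self-crossing $b$-contact forms. In the elliptic case this is achieved only for $\CC^*$-invariant forms.

The next result holds for all Lie algebroids, integrable or not. Write $\nu_x=T_xM/\rho(\A_x)$. If $\sigma$ is a section and $\rho(\sigma)$ vanishes at $x$, its linearisation preserves $\rho(\A_x)$ and so acts on $\nu_x$.

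\begin{theorem}\label{thm:weinstein}
Let $\alpha$ be a contact form on a Lie algebroid $\A$ over a closed manifold $M$, and let $R\in\Gamma(\A)$ be its Reeb section. Let $O$ be an orbit of $\A$ along which the anchor is injective, and assume that $(O,\ker\alpha)$ is overtwisted. Then the closure of $O$ contains one of the following:
\begin{itemize}
\item A non-constant periodic orbit of $\rho(R)$ that is contractible in $M$.
\item A zero $x$ of $\rho(R)$ whose linearisation on $\nu_x$ has a non-zero purely imaginary eigenvalue.
\end{itemize}
\end{theorem}

The second alternative never occurs for algebroids of $b^k$, $0$, edge, scattering or fibred cusp type. For elliptic tangent bundles we obtain a non-constant orbit, with no invariance assumption, if the meridians of the divisor have infinite order (Corollary \ref{cor:weinstein}). Some such condition is necessary:

\begin{theorem}\label{thm:elliptic}
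There is a closed $3$-manifold with an elliptic contact form that is overtwisted away from the divisor and has no non-constant periodic Reeb orbit.
\end{theorem}

This answers negatively the question left open in \cite[Section 6.2]{dPW22}. By contrast, the $b$-contact $3$-manifolds of \cite{MO21,FMOP23} without periodic orbits in $M\setminus Z$ have infinitely many in $Z$.

\subsection{Organisation of the paper}

Section \ref{sec:bounded} discusses the geometry of manifolds modelled on a Lie algebroid. Theorem \ref{thm:main} is proved in Section \ref{sec:reg}, and Theorem \ref{thm:smooth} in Section \ref{sec:bk}. We then turn to contact forms: Section \ref{sec:weinstein} contains the proof of Theorem \ref{thm:weinstein}, and Section \ref{sec:elliptic} that of Theorem \ref{thm:elliptic}.

\section{Lie algebroids and bounded geometry}\label{sec:bounded}

Throughout, $M$ is closed and $\A\to M$ is a Lie algebroid of rank $r$ with a fibre metric. Its isotropy algebra at $x$ is $\mathfrak g_x=\ker\rho_x$.

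\subsection{$\A$-manifolds}

\begin{definition}
An \textbf{$\A$-manifold} is a connected manifold $L$ with a Lie algebroid morphism $\theta:TL\to\A$, over a map $p:L\to M$, such that $\theta$ is a fibrewise isomorphism and the induced metric on $L$ is complete. A family of $\A$-manifolds is \textbf{thick} if their injectivity radii have a common positive lower bound.
\end{definition}

A section $\sigma$ of $\A$ lifts to a vector field $\hat\sigma$ on $L$, and lifting preserves brackets. We write $\phi^t_\sigma$ for the flows of both $\hat\sigma$ and $\rho(\sigma)$.

By the Koszul formula, the Levi-Civita connection of $L$ is pulled back from an $\A$-connection on $\A$. Hence the curvature of $L$, the lift of any tensor on $\A$, and all their covariant derivatives are pulled back from $M$. They are therefore bounded, independently of $L$. We use these bounds freely.

Fix a finite cover of $M$ by open sets, each with a frame of $\A$ defined near its closure. In such a frame we regard $v\in\RR^r$ as a constant local section.

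\begin{lemma}\label{lem:thick}
A family of $\A$-manifolds is thick if and only if there is $\eps>0$ such that $\phi^1_v(y)\ne y$ whenever $0<|v|<\eps$, for every point $y$ and each of the chosen frames around $p(y)$.
\end{lemma}
\begin{proof}
The curvature bound makes $\exp_y$ an immersion on a ball of uniform radius. Pull the fields $\hat v$ back to this ball, and let $F_y(v)$ be the image of the origin under the time-one flow. Then $\exp_yF_y(v)=\phi^1_v(y)$. The maps $F_y$ are uniformly $C^2$-bounded and $dF_y(0)$ is uniformly invertible. So they are bi-Lipschitz diffeomorphisms near $0$, with uniform radii and constants. The stated condition thus means that the lengths of geodesic loops are bounded below. By Klingenberg's lemma, this is equivalent to thickness.
\end{proof}

\subsection{Orbits}

For Lie structures at infinity, the next lemma is due to Bui \cite{Bui20}.

\begin{lemma}\label{lem:orbit}
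An orbit $O$ along which the anchor is injective is a thick $\A$-manifold, and so is its universal cover.
\end{lemma}
\begin{proof}
Take $\theta=\rho^{-1}$. Unit speed geodesics of $O$ correspond to trajectories of the geodesic spray on the compact unit sphere bundle of $\A$, so $O$ is complete. If $v$ is small, $\rho(v)$ has a small Lipschitz constant in the charts of $M$. By Yorke's bound \cite{Yor69}, it has no non-constant orbit of period one. Hence $\phi^1_v(y)=y$ forces $\rho_y(v)=0$, and so $v=0$. Lemma \ref{lem:thick} now applies to $O$ and to its covers.
\end{proof}

\section{Regularisation}\label{sec:reg}

\subsection{The definition}

A \textbf{foliated space} is a metrisable space $\Lambda$ with charts modelled on products $T\times B$, where $T$ is locally compact and $B\subset\RR^r$ is open. The transition maps must locally have the form $(\lambda,u)\mapsto(f(\lambda),g(\lambda,u))$, with all $u$-derivatives of $g$ continuous; see \cite[Chapter 11]{CC00}. We denote the leafwise tangent bundle by $T\F$.

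\begin{definition}\label{def:reg}
A \textbf{compact regularisation} of $\A$ consists of a compact foliated space $\Lambda$, a continuous surjection $\pi:\Lambda\to M$, and a fibrewise isomorphism $\Psi:T\F\to\A$ over $\pi$. We require $\Psi$ to be continuous together with all its leafwise derivatives, and to be a Lie algebroid morphism on each leaf.

The regularisation is \textbf{open} if $\pi$ is open. It is \textbf{smooth} if $\Lambda$ is a closed manifold, $\F$ and $\Psi$ are smooth, and $\pi$ is a submersion.
\end{definition}

The compact regularisations of \cite{dPW22} are smooth.

\subsection{Integrability is necessary}

We use the theorem of Crainic and Fernandes \cite[Theorem 4.1]{CF03}. Let $\mathcal N_x$ be the set of central elements $v\in\mathfrak g_x$ for which the constant $\A$-path $v$ is $\A$-homotopic to the zero path. Their theorem implies that $\A$ is integrable if the non-zero elements of $\bigcup_x\mathcal N_x$ are bounded away from zero.

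\begin{proposition}\label{prop:necessary}
If $\A$ has a compact regularisation, it is integrable.
\end{proposition}
\begin{proof}
The leaves of a compact foliated space are complete and have a common lower bound on their injectivity radii \cite[Lemma 8.1]{Les13}. They thus form a thick family of $\A$-manifolds.

Let $v\in\mathcal N_x$. There is a Lie algebroid morphism $H:T[0,1]^2\to\A$ that restricts to the constant path $v$ on one side of the square and to zero on the other three. Its base map takes values in the orbit $O$ of $x$. Let $L$ be a leaf through a point of $\pi^{-1}(x)$. Since $d\pi=\rho\circ\Psi$, the map $L\to O$ is a submersion.

On $[0,1]^2\times_OL$, the vectors $(w,\Psi^{-1}H(w))$ define a connection over the square. It is flat because $H$ and $\Psi$ are morphisms, and it is complete because $L$ is. A horizontal section gives $F:[0,1]^2\to L$ with $\Psi\circ dF=H$. This map is constant on three sides, with value $y$ say, and the fourth side shows that $\phi^1_v(y)=y$. By Lemma \ref{lem:thick}, $v=0$ or $|v|\ge\eps$.
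\end{proof}

\subsection{Spaces of nets}

Let $G\rightrightarrows M$ be a source-connected Lie groupoid integrating $\A$. It is second countable and its source fibres $G_x=\src^{-1}(x)$ are Hausdorff, but $G$ need not be. The right Maurer--Cartan form is a Lie algebroid morphism $TG_x\to\A$ over the target map $\tgt$. It induces right-invariant metrics on the fibres.

The exponential maps at the units combine into a map $\exp$ from $\A$ to $G$. As $M$ is compact, $\exp$ is an open embedding on $\{|v|<4\eps\}$ for some $\eps>0$. For $c<4\eps$, let $B_c$ be the compact set $\exp\{|v|\le c\}$. Points $g,h$ in the same source fibre satisfy $d(g,h)\le c$ if and only if $hg^{-1}\in B_c$.

\begin{definition}
A \textbf{net of age $\tau\in[0,1]$} over $x$ is a set $S\subset G_x$ such that distinct points of $S$ are at distance at least $(2-\tau)\eps$, and every point of $G_x$ is at distance at most $(2+\tau)\eps$ from a point of $S$.
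\end{definition}

A maximal $2\eps$-separated subset of $G_x$ is a net of every age. The age will only matter when we prove openness.

We give the set of closed subsets of $G$ the Fell topology, generated by the conditions of meeting a given open set and of missing a given compact set. It is compact Hausdorff even if $G$ is not Hausdorff \cite{Fel62}, and it is metrisable since $G$ is second countable. We have $S_j\to S$ exactly when each point of $S$ is a limit of points $g_j\in S_j$, and each cluster point of a sequence $g_j\in S_j$ lies in $S$.

Let $X$ be the space of triples $(x,\tau,S)$, with $S$ a net of age $\tau$ over $x$. The groupoid acts on it by $g\cdot(\src(g),\tau,S)=(\tgt(g),\tau,Sg^{-1})$. The convergence criterion shows that the action is continuous.

\begin{lemma}\label{lem:nets}
The space $X$ is compact. The projection
\[
\{(h,(x,\tau,S))\in G\times X: h\in S\}\longrightarrow X
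\]
is a surjective local homeomorphism.
\end{lemma}
\begin{proof}
Let $(x_j,\tau_j,S_j)\in X$ converge to $(x,\tau,S)$. Then $S\subset G_x$. Suppose that $g,h\in S$ satisfy $0<d(g,h)<c<(2-\tau)\eps$. Since $\exp\{0<|v|<c\}$ is open, approximating points of $S_j$ are also distinct and at distance less than $c$, which is impossible for large $j$.

Next let $g\in G_x$. Choose $g_j\in G_{x_j}$ converging to $g$, and $v_j$ with $|v_j|\le(2+\tau_j)\eps$ and $\exp(v_j)g_j\in S_j$. A cluster point $v$ of the $v_j$ satisfies $|v|\le(2+\tau)\eps$ and $\exp(v)g\in S$. So $S$ is a net of age $\tau$, and $X$ is compact.

Each point of $G$ has an open neighbourhood $V$ in which points with the same source are at distance less than $\eps$. A net meets $V$ at most once, so the projection is injective on $\{h\in V\}$. It is open by the definition of the Fell topology, and it is surjective as nets are non-empty.
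\end{proof}

\subsection{The construction}

Let $Y$ be the quotient of $X$ in which, for each $x$, all triples over $x$ of age $0$ or $1$ are collapsed to a single point $*_x$. The equivalence relation is closed, so $Y$ is compact and metrisable. The age descends to $\tau:Y\to\RR/\ZZ$. By compactness, a sequence converges to $*_x$ exactly when its base points tend to $x$ and its ages tend to $0$. Hence $G$ acts continuously on $Y$. We set
\[
\Lambda=\{(y_1,y_2)\in Y\times_MY:\ \tau(y_2)=\tau(y_1)+\tfrac12\}.
\]
This is a compact $G$-space, and the projection $\pi:\Lambda\to M$ is surjective.

\begin{proposition}\label{prop:construction}
$\Lambda$ is a compact regularisation of $\A$.
\end{proposition}
\begin{proof}
The invariant open sets $\Lambda_i=\{\tau(y_i)\ne0\}$, $i=1,2$, cover $\Lambda$. Each $\lambda\in\Lambda_i$ carries a net $S_i(\lambda)$. Put
\[
T_i=\{\lambda\in\Lambda_i:1_{\pi(\lambda)}\in S_i(\lambda)\},\qquad
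\widetilde\Lambda_i=\{(g,\lambda)\in G\times T_i:\src(g)=\pi(\lambda)\}.
\]
The set $T_i$ is closed in $\Lambda_i$. Submersion charts for $\src$ identify $\widetilde\Lambda_i$ locally with $T_i\times\RR^r$.

The map $(g,\lambda)\mapsto(g^{-1},g\lambda)$ is a homeomorphism from $\widetilde\Lambda_i$ onto the set of pairs $(h,\mu)$ with $\mu\in\Lambda_i$ and $h\in S_i(\mu)$. By Lemma \ref{lem:nets}, the action map $\widetilde\Lambda_i\to\Lambda_i$ is therefore a surjective local homeomorphism. Its local inverses are our charts.

Let $(g,\lambda)\mapsto(g',\lambda')\in\widetilde\Lambda_{i'}$ be a transition map, so that $g\lambda=g'\lambda'$. The arrow $k=(g')^{-1}g$ is continuous in $(g,\lambda)$. It lies in $S_{i'}(\lambda)$ because $k\lambda\in T_{i'}$. By Lemma \ref{lem:nets}, it locally depends on $\lambda$ alone. The transition map thus reads
\[
(g,\lambda)\longmapsto\big(g\,k(\lambda)^{-1},\,k(\lambda)\lambda\big).
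\]
It is a continuous family of right translations, so $\Lambda$ is a foliated space. Right translations preserve the Maurer--Cartan form, which therefore descends to the required map $\Psi$ over $\pi(g\lambda)=\tgt(g)$.
\end{proof}

\subsection{Openness}

A net need not extend to nearby fibres at the same age, but it can be approximated there by slightly older nets.

\begin{lemma}\label{lem:ageing}
Assume that $G$ is Hausdorff. Let $(x,\tau,S)\in X$, let $\tau<\tau'\le1$, and let $x_j\to x$. For large $j$, any given neighbourhood of $S$ contains a net of age $\tau'$ over $x_j$.
\end{lemma}
\begin{proof}
We may assume that the neighbourhood consists of the sets that miss a compact set $C$ and meet open sets $V_1,\dots,V_m$. Choose a finite set $F\subset S$ that contains $S\cap B_{3\eps}C$ and meets every $V_l$. Moving its points along local sections of $\src$ gives $F_j\subset G_{x_j}$.

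Compact subsets of $G$ are now closed. Applying this to $C$ and to $B_{(2-\tau')\eps}$, we see that for large $j$ the set $F_j$ misses $C$ and is $(2-\tau')\eps$-separated. It also meets every $V_l$.

For large $j$, every point of $C\cap G_{x_j}$ is at distance less than $(2+\tau')\eps$ from $F_j$. Indeed, a cluster point $g\in C\cap G_x$ of counterexamples would have some $h\in F$ with $hg^{-1}\in B_{(2+\tau)\eps}$. This is impossible, since that set lies in the open set $\exp\{|v|<(2+\tau')\eps\}$.

Finally, add to $F_j$ a maximal $(2+\tau')\eps$-separated subset of $\{g:d(g,F_j)\ge(2+\tau')\eps\}$. The result is a net of age $\tau'$ that still misses $C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The equivalence follows from Propositions \ref{prop:necessary} and \ref{prop:construction}. Assume that $G$ is Hausdorff. Let $U$ be a neighbourhood of a point $(y_1,y_2)\in\Lambda$ over $x$, and let $x_j\to x$. We must show that $x_j\in\pi(U)$ for large $j$.

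Increase both ages by the same small $\eta>0$. If $\tau(y_i)\ne0$, replace $y_i$ by the net over $x_j$ given by Lemma \ref{lem:ageing}. If $y_i=*_x$, replace it by any net of age $\eta$ over $x_j$. For $\eta$ small and $j$ large, the resulting pair lies in $U$.
\end{proof}

\begin{example}\label{ex:edge}
We describe an integrable algebroid with no open compact regularisation. Let $Z$ bound a solid torus in a closed $3$-manifold. Take coordinates $(\vartheta,y,z)$ near $Z$, with $\vartheta$ meridional and $z>0$ inside. Let the sections of $\A$ be the vector fields whose restriction to $Z$ is a multiple of $X=\partial_\vartheta+\sin y\,\partial_y$. A frame near $Z$ is given by $X$, $Y=z\partial_y$ and $z\partial_z$. The anchor is invertible off $Z$, so $\A$ is integrable.

Suppose that $\Lambda$ is an open compact regularisation. For $c\in\RR$ and small $z>0$, the meridian at $y=\arcsin(cz)$ is a $2\pi$-periodic orbit of $X-cY$, and it is contractible in $M\setminus Z$. The leaves over $M\setminus Z$ are complete, hence coverings. So $\phi^{2\pi}_{X-cY}$ fixes every point of $\Lambda$ over this meridian.

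Letting $z\to0$ and using openness, it fixes every point over the circle $\{y=z=0\}$, for all $c$. Along this circle $[X,Y]=-Y$. Differentiating in $c$ at $0$ then gives $(e^{2\pi}-1)\hat Y=0$, which contradicts the fact that $\Psi$ is a fibrewise isomorphism.
\end{example}

\section{Smooth regularisations in $b^k$-geometry}\label{sec:bk}

Let $\A$ be of $b^k$-type along a closed hypersurface $Z$ with vanishing ideal $I_Z$. Thus $\A=TM$ away from $Z$, and around each point of $Z$ there are coordinates in which $\Gamma(\A)=\langle z^k\partial_z,\partial_{x_2},\dots,\partial_{x_n}\rangle$.

Let $\mathcal W_Z$ be the sheaf of elements of $C^\infty/I_Z^k$ annihilated by all sections of $\A$. In such coordinates it is $\RR[z]/(z^k)$, so it is a local system of rank $k$ on $Z$. It is constant if $k=1$, or if a single function $z$ works along all of $Z$.

\subsection{Regularisation from a representation}

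\begin{proof}[Proof of Theorem \ref{thm:smooth}(1)]
Let $W\to M$ be a flat vector bundle extending $\mathcal W_Z$. The inclusion of $\mathcal W_Z$ extends to a $C^\infty$-linear map of sheaves $\Gamma(W)\to C^\infty/I_Z^k$. This map is $\A$-equivariant, so its kernel is $\A$-invariant.

In a chart, let $w_0,\dots,w_{k-1}$ be the flat sections with $w_i\mapsto z^i$, and put $w_k=0$. The sections
\[
b_i=zw_i-w_{i+1},\qquad 0\le i<k,
\]
generate the kernel, because the quotient by them is $C^\infty/(z^k)$, generated by $w_0$. They generate it freely, because their determinant is $z^k$. So the kernel is the sheaf of sections of an $\A$-representation $E$ of rank $k$. We have
\[
\nabla_{z^k\partial_z}b_0=z^kw_0=\sum_{i=0}^{k-1}z^{k-1-i}b_i,
\]
which equals $b_{k-1}\ne0$ along $Z$. Hence each isotropy algebra $\mathfrak g_x$ acts faithfully on $E_x$.

It follows that the action of $\A$ on the frame bundle $\mathrm{Fr}(E)$ is injective at every point. Its image is a $GL_k(\RR)$-invariant foliation of codimension $k^2$ that maps isomorphically onto the fibres of $\A$. By \cite{Bor63}, $SL_k(\RR)$ has a discrete cocompact subgroup $\Gamma$. The quotient of $\mathrm{Fr}(E)$ by $2^\ZZ\cdot\Gamma$ is the desired regularisation.
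\end{proof}

\begin{remark}
For $k=1$ and $W$ trivial, $\mathrm{Fr}(E)$ is the intrinsic regularisation of \cite[Section 4.2]{dPW22}. The proof provides a $b^k$-analogue of it, which is asked for there.
\end{remark}

\subsection{An obstruction}

\begin{proof}[Proof of Theorem \ref{thm:smooth}(2)]
Let $n=\dim M$. Embed in a ball of $M$ the boundary connected sum $\Omega$ of two copies of $\DD^2\times\NS^{n-2}$, and put $Z=\partial\Omega$. There are loops $m_1,m_2$ at $x_0\in Z$ that are independent in $H_1(Z;\RR)$ and contractible in $\Omega$.

Choose $\kappa\in(0,1)$ and integers $0<p_j<q_j$ with
\[
0<\eps_j:=q_j\kappa-p_j<e^{-jq_j}.
\]
For instance, take $\kappa=\sum1/q_j$, where the $q_j$ grow fast enough and each divides the next. Let $\eta$ be a closed $1$-form on $Z$ with periods $1$ and $\kappa$ on $m_1$ and $m_2$.

On a collar $Z\times(-1,1)$, with $z>0$ inside $\Omega$, let $\A$ be spanned by
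\[
V=z^k\partial_z\qquad\text{and}\qquad H(X)=X+\eta(X)z\partial_z,\quad X\in TZ.
\]
Extend it by $TM$ elsewhere. Where $\eta=df$, this is the $b^k$-tangent bundle of the defining function $e^{-f}z$. So $\A$ is of $b^k$-type.

Suppose that $\pi:\Lambda\to M$ is a smooth compact regularisation, and consider the submanifold $N=\pi^{-1}(\{x_0\}\times(-1,1))$. Following the lift of $H(\dot\gamma)$ along a loop $\gamma$ at $x_0$ defines a smooth map $P_\gamma$ from a neighbourhood of the compact set $\{z=0\}\subset N$ to $N$. It multiplies $z$ by $\exp\int_\gamma\eta$.

Put $P_j=P_{m_1}^{-p_j}P_{m_2}^{q_j}$. This map multiplies $z$ by $e^{\eps_j}$. It is a composition of at most $2q_j$ copies of two fixed maps. Hence there is a constant $C$ such that $P_j$ is defined on $\{|z|\le e^{-Cq_j}\}$ and has derivative at most $e^{Cq_j}$ there.

Fix a smooth local section $z\mapsto\lambda(z)$ of $N\to(-1,1)$ near $0$. Given $s>0$, define $z_j>0$ by
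\[
z_j^{k-1}=\frac{1-e^{-(k-1)\eps_j}}{(k-1)s}\le\frac{\eps_j}{s}.
\]
Then $e^{Cq_j}z_j\to0$, and the time-$s$ flow of $V$ takes $z_j$ to $e^{\eps_j}z_j$.

For large $j$, the paths in $M$ underlying $P_j$ and $\phi^s_V$ and starting at $(x_0,z_j)$ thus have the same endpoints. They are homotopic in the interior of $\Omega$. There $\F$ is a flat connection on a bundle with compact fibres, so $P_j(\lambda(z_j))=\phi^s_V(\lambda(z_j))$.

The distance between $P_j(\lambda(z_j))$ and $P_j(\lambda(0))$ is $O(e^{Cq_j}z_j)$. Therefore
\[
\lim_{j\to\infty}P_j(\lambda(0))=\phi^s_V(\lambda(0))\qquad\text{for every }s>0.
\]
The left-hand side does not depend on $s$, so $\hat V$ vanishes at $\lambda(0)$. This is a contradiction, since $V$ is nowhere zero as a section of $\A$.
\end{proof}

\section{The Weinstein conjecture for general Lie algebroids}\label{sec:weinstein}

Let $\A$ have rank $2n+1\ge3$, and let $\alpha\in\Omega^1(\A)$ be a contact form, so that $\alpha\wedge(d\alpha)^n$ is nowhere zero. The Reeb section is defined by $\alpha(R)=1$ and $\iota_Rd\alpha=0$. Fix a $d\alpha$-compatible complex structure $J_\xi$ on $\xi=\ker\alpha$, and give $\A$ the metric $\alpha^2+d\alpha(\cdot,J_\xi\,\cdot)$.

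We use the same letters for the lifts to an $\A$-manifold $L$. We write $\phi^t$ for the Reeb flow and $w^\xi=w-\alpha(w)R$. On $\RR\times L$, the cylindrical almost complex structure $J_0$ is given by $J_0\partial_t=R$ and $J_0|_\xi=J_\xi$.

The main step is the following.

\begin{proposition}\label{prop:almost}
Let $L$ be a thick $\A$-manifold on which $\xi$ is overtwisted. Then there are points $y_j\in L$ and times $T_j\to T\in(0,\infty)$ with $d(y_j,\phi^{T_j}(y_j))\to0$.
\end{proposition}

We use the holomorphic discs of \cite{Hof93,Nie06,AH09}, and replace the bubbling analysis in the negative end by an isoperimetric inequality.

\subsection{Recap: the Bishop family}

An overtwisted contact manifold contains a plastikstufe \cite[Section 10]{BEM15}. This is a compact submanifold $P\cong\DD^2\times S$, with $\dim S=n-1$, on which $\xi$ induces the product of $S$ with the foliation of an overtwisted disc. The submanifold $S=\{0\}\times S$ is its core. The proof of the main theorem of \cite{AH09} yields the following statement.

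\begin{proposition}\label{prop:bishop}
Suppose that $L$ contains a plastikstufe $P$, and let $W=(-\infty,0]\times L$. There are an almost complex structure $J$ on $W$ and a family $\mathcal M$ of $J$-holomorphic discs with boundary on $\{0\}\times P$ such that:
\begin{enumerate}
\item $J=J_0$ outside a compact set, and $\omega=-d(d(e^t)\circ J)$ tames $J$.
\item The $\omega$-areas of the discs are bounded by a constant $E_0$.
\item No compact subset of $W$ contains all the discs.
\end{enumerate}
\end{proposition}
\begin{proof}
Since \cite{AH09} assumes that $L$ is closed, we check that all choices can be made in a compact set.

Choose $f$ with compact support such that $e^f\alpha$ is, near $P$, the form in the definition of a plastikstufe. Near $\{0\}\times S$ we use the model almost complex structure of \cite[Section 2]{AH09}. It is cylindrical for $e^f\alpha$, with $t=\operatorname{Re}z_1+\frac14|z_2|^2+\frac12\|p\|^2$ in the coordinates used there.

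Let $\alpha_t=e^{\chi(t)f}\alpha$, where $\chi=1$ near $0$, $\chi=0$ for very negative $t$, and $|\chi'f|<1$. Extend the model so that $J\partial_t$ is the Reeb field of $\alpha_t$ and $J|_\xi$ is a compatible complex structure on $\xi$, equal to $J_\xi$ outside a compact subset of $W$. Then
\[
\omega=d(e^t\alpha_t)=e^t\big((1+\chi'f)\,dt\wedge\alpha_t+d_L\alpha_t\big),
\]
so (1) holds. It persists under small compactly supported perturbations of $J$.

Let $\mathcal M$ consist of the discs with boundary on $\{0\}\times(P\setminus(S\cup\partial P))$ in the relative homotopy class of the Bishop discs. We use the following facts from \cite[Propositions 7--11]{Nie06}, recalled in \cite[Sections 2--3]{AH09}.
\begin{itemize}
\item The discs of $\mathcal M$ that come close to $\{0\}\times S$ are exactly the Bishop discs. These are regular, have Maslov index $2$, and their boundaries foliate a punctured neighbourhood of $S$ in $P$.
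\item The boundary of a disc of $\mathcal M$ is transverse to the foliation of $P$, crosses each interior leaf once, and has uniformly bounded $e^f\alpha$-integral. By Stokes' theorem, this gives (2).
\item A Gromov limit of discs of $\mathcal M$ has no disc bubbles and does not touch $\partial P$.
\end{itemize}
The discs are injective along their boundaries. A generic small perturbation of $J$ therefore makes them all regular. It can be supported near $\{0\}\times P$, away from the model, and be trivial along $\partial W$.

Suppose that (3) fails. Then Gromov compactness applies, and no spheres appear because $\omega$ is exact. Consider the unparametrised discs with one boundary marked point, and remove the smallest Bishop discs. This is a compact $(n+1)$-manifold with an evaluation map to $P\setminus S$. Its boundary maps diffeomorphically onto a copy of $\NS^1\times S$ encircling the core. That cycle is non-zero in $H_n(P\setminus S;\ZZ/2)$, a contradiction.
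\end{proof}

\subsection{Almost periodic trajectories}

Suppose that the conclusion of Proposition \ref{prop:almost} fails for a thick $\A$-manifold $L$. This means that
\begin{equation}\label{eq:gap}
\inf\{d(y,\phi^T(y)):y\in L,\ \delta\le|T|\le E\}>0\qquad\text{for all }0<\delta<E.
\end{equation}

\begin{lemma}\label{lem:iso}
Assume \eqref{eq:gap}. For every $E>0$ there is $C_E$ such that each loop $\gamma$ in $L$ with $\int|\alpha(\dot\gamma)|\le E$ satisfies
\[
\Big|\int_\gamma\alpha\Big|\le C_E\Big(\int|\dot\gamma^\xi|\Big)^2.
\]
\end{lemma}
\begin{proof}
Parametrise $\gamma$ by $[0,1]$. Put $h=\int|\dot\gamma^\xi|$, $b(t)=\int_0^t\alpha(\dot\gamma)$ and $b=b(1)$. The path $c(t)=\phi^{-b(t)}(\gamma(t))$ has velocity $d\phi^{-b(t)}(\dot\gamma^\xi)$. It is therefore tangent to $\xi$. Since $\nabla R$ is bounded and $|b(t)|\le E$, its length is at most $C_1h$, with $C_1$ depending on $E$. It joins $\gamma(0)$ to $\phi^{-b}(\gamma(0))$.

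Closing $c$ up with a Reeb segment gives a loop of length at most $C_1h+|b|$, on which $\alpha$ integrates to $b$. By thickness, a loop of length $l\le l_0$ bounds a disc of area $O(l^2)$, so its $\alpha$-integral is at most $C_2l^2$ in absolute value.

Fix $0<\delta<\min\{E,l_0/2,1/(4C_2)\}$. By \eqref{eq:gap}, there is $0<h_0\le l_0/(2C_1)$ such that $h\le h_0$ implies $|b|<\delta$. In that case
\[
|b|\le C_2(C_1h+|b|)^2\le2C_2C_1^2h^2+\tfrac12|b|,
\]
so $|b|\le4C_2C_1^2h^2$. If $h>h_0$, then $|b|\le E\le Eh^2/h_0^2$.
\end{proof}

\begin{lemma}\label{lem:depth}
Assume \eqref{eq:gap}. Let $(a,v):\DD^2\to\RR\times L$ be $J_0$-holomorphic, with $a=0$ on the boundary and $\int v^*d\alpha\le E$. Then $a\ge-C_EE$.
\end{lemma}
\begin{proof}
The hypotheses are invariant under automorphisms of the disc, so it suffices to bound $a(0)$. The Cauchy--Riemann equation gives
\[
v^*\alpha=-da\circ i,\qquad v^*d\alpha=\Delta a\,dx\wedge dy,\qquad \Delta a=|dv(e)^\xi|^2
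\]
for any unit vector $e$. Thus $\mu=v^*d\alpha$ is a positive measure of mass at most $E$, and
\[
a(z)=\frac1{2\pi}\int\log|g_w(z)|\,d\mu(w),\qquad g_w(z)=\frac{z-w}{1-\bar wz}.
\]

Let $c_s$ be the circle $\{|z|=s\}$. For $w\notin c_s$, the integral over $c_s$ of the absolute normal derivative of $\log|g_w|$ is the total variation of $\arg g_w$. This is at most $2\pi$, because $g_w(c_s)$ is a round circle missing the origin. By Fubini's theorem, $\int_{c_s}|v^*\alpha|\le E$.

Put $m(s)=\int_{c_s}v^*\alpha=\mu\{|z|\le s\}$. Lemma \ref{lem:iso} and the Cauchy--Schwarz inequality give
\[
m(s)\le C_E\Big(\int_{c_s}\sqrt{\Delta a}\Big)^2\le2\pi C_E\,s\,m'(s).
\]
Hence
\[
-a(0)=\frac1{2\pi}\int_0^1m(s)\,\frac{ds}s\le C_E\,m(1)\le C_EE.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:almost}]
Assume \eqref{eq:gap}, and take $J$ and $\mathcal M$ from Proposition \ref{prop:bishop}. Choose $t_0>0$ with $J=J_0$ on $\{t\le-t_0\}$. Given $u=(a,v)\in\mathcal M$, let $c\in(-t_0-1,-t_0)$ be a regular value of $a$.

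The function $e^a$ is subharmonic, since $\omega$ tames $J$. By the maximum principle, each component $K$ of $\{a\le c\}$ is simply connected. It has smooth boundary, so it is biholomorphic to the closed disc. By Stokes' theorem,
\[
\int_Kv^*d\alpha=e^{-c}\int_Ku^*\omega\le e^{t_0+1}E_0=:E.
\]
Lemma \ref{lem:depth}, applied to $(a-c,v)|_K$, gives $a\ge-t_0-1-C_EE$. So all the discs lie in a fixed slab. There $\omega$ tames $J$ uniformly with respect to the product metric, so their Riemannian areas are uniformly bounded.

As $L$ is thick, the monotonicity lemma \cite[Section 4.3]{Sik94} holds with uniform constants: there are $r_0,a_0>0$ such that a non-constant compact $J_0$-holomorphic curve through the centre of an $r_0$-ball, with boundary outside it, has area at least $a_0$ in the ball. A disc that travels far from $\{0\}\times P$ passes through the centres of many disjoint such balls on which $J=J_0$. The discs therefore remain at a bounded distance from $\{0\}\times P$. Since $L$ is complete, this contradicts Proposition \ref{prop:bishop}(3).
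\end{proof}

\begin{remark}
If $L$ is an overtwisted leaf of a compact regularisation, a cluster point of the $y_j$ lies on a closed Reeb orbit in the closure of $L$. So the existence statement of \cite{dPP18} holds in the spaces given by Theorem \ref{thm:main}.
\end{remark}

\subsection{Zeros of the Reeb vector field}

The trajectories we have found may shrink to a point when projected to $M$. We now show that this forces a rotation in the normal direction.

\begin{lemma}\label{lem:zero}
Let $O$ be an orbit along which the anchor is injective. Let $\sigma\in\Gamma(\A)$ and $x\in M$ satisfy $0\ne\sigma(x)\in\mathfrak g_x$. Suppose that $y_j\in O$ converge to $x$ in $M$, that $T_j\to T>0$, and that $d_O(y_j,\phi_\sigma^{T_j}(y_j))\to0$. Then the linearisation of $\rho(\sigma)$ on $\nu_x$ has an eigenvalue in $\frac{2\pi i}T\ZZ\setminus\{0\}$.
\end{lemma}
\begin{proof}
We may assume that $T_j=T=1$. Put $\Sigma=2\pi i\ZZ\setminus\{0\}$, the zero set of $\zeta\mapsto\int_0^1e^{t\zeta}dt$, and suppose that no eigenvalue on $\nu_x$ lies in $\Sigma$.

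\emph{Normalisation.} The trajectories of the $y_j$ over $[0,1]$ converge uniformly to $x$. By Gr\"onwall's inequality in $O$, the hypotheses are unchanged if we add to $\sigma$ a section vanishing at $x$. Doing so adds an arbitrary linear map $T_xM\to\rho(\A_x)$ to the linearisation $B_0$ of $\rho(\sigma)$, and does not change its action on $\nu_x$. We may thus assume that $B_0$ vanishes on $\rho(\A_x)$. Then $B_0$ has no eigenvalue in $\Sigma$.

Choose coordinates around $x$, and a frame in which $\sigma$ is a constant $v\in\RR^r$. For $(w,y)$ near $(v,x)$, let $B=B(w,y)$ be the derivative of $\rho(w)$ at $y$. Let $C=C(w,y)$ be the endomorphism $e\mapsto[w,e](y)$ of $\RR^r$, and put $C_0=C(v,x)$. Since $\rho$ preserves brackets,
\[
Q:=\rho_yC+B\rho_y=O(|\rho_y(w)|).
\]
Let $\Pi=\Pi(w,y)=\frac1{2\pi i}\oint(\zeta-C)^{-1}d\zeta$, where the contour consists of small fixed circles around the eigenvalues of $C_0$ in $\Sigma$. This is a real projector, smooth in $(w,y)$. We have
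\[
\rho_y(\zeta-C)^{-1}-(\zeta+B)^{-1}\rho_y=(\zeta+B)^{-1}Q\,(\zeta-C)^{-1}.
\]
As $\zeta+B$ is invertible on and inside the contour, integrating gives
\begin{equation}\label{eq:projector}
\rho_y\Pi(w,y)=O(|\rho_y(w)|).
\end{equation}

\emph{Closing the trajectories.} Consider the maps
\[
\Phi_j(w,e)=\phi^1_{\Pi(w,y_j)e}\big(\phi^1_w(y_j)\big)\in O.
\]
They are uniformly $C^2$-bounded on a fixed neighbourhood of $(v,0)$. Written in the frame, their differentials at $(v,0)$ converge to
\[
(\dot w,\dot e)\longmapsto\Big(\int_0^1e^{-tC_0}dt\Big)\dot w+\Pi(v,x)\dot e.
\]
This map is surjective, because the integral is invertible on $\ker\Pi(v,x)$. Moreover, $O$ is thick and $d_O(\Phi_j(v,0),y_j)\to0$. The implicit function theorem thus provides $w_j\to v$ and $e_j\to0$, with $e_j$ in the image of $\Pi(w_j,y_j)$, such that
\[
\phi^1_{w_j}(y_j)=\phi^{-1}_{e_j}(y_j).
\]

\emph{Comparing displacements.} We read this identity in the coordinates of $M$. The vector $u_j=\rho_{y_j}(w_j)$ is non-zero, as the anchor is injective at $y_j$. The velocity of the trajectory of $\rho(w_j)$ solves $\dot u=Bu$, so
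\[
\phi^1_{w_j}(y_j)-y_j=\Big(\int_0^1e^{tB_0}dt+o(1)\Big)u_j.
\]
On the other hand, \eqref{eq:projector} gives
\[
\phi^{-1}_{e_j}(y_j)-y_j=O(|\rho_{y_j}(e_j)|)=o(|u_j|).
\]
This contradicts the invertibility of $\int_0^1e^{tB_0}dt$.
\end{proof}

\subsection{Periodic orbits}

\begin{proof}[Proof of Theorem \ref{thm:weinstein}]
The universal cover of $O$ is thick by Lemma \ref{lem:orbit}, and an overtwisted disc lifts to it. Apply Proposition \ref{prop:almost} there, close up the resulting trajectories with short geodesics, and project to $O$. We obtain loops $\ell_j$ that are contractible in $O$. Each consists of a Reeb trajectory from a point $y_j$, of duration $T_j\to T>0$, followed by an arc whose length tends to zero.

Pass to a subsequence with $y_j\to x\in\overline O$. The loops converge uniformly in $M$ to the trajectory of $\rho(R)$ through $x$ over $[0,T]$. This trajectory is therefore closed, and contractible in $M$. If it is constant, Lemma \ref{lem:zero} applies, since $\alpha(R)=1$ implies $R(x)\ne0$.
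\end{proof}

\begin{corollary}\label{cor:weinstein}
In the setting of Theorem \ref{thm:weinstein}, there is a non-constant contractible periodic Reeb orbit in each of the following cases:
\begin{enumerate}
\item For all $x$, each element of $\mathfrak g_x$ acts on $\nu_x$ with real eigenvalues.
\item $\A$ is the elliptic tangent bundle of a smooth divisor $D$, and every meridian of $D$ has infinite order in $\pi_1(M\setminus D)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Case (1) is immediate. In case (2), suppose that the loops $\ell_j$ converge to a point $x$, which must lie in $D$. In normal polar coordinates, $R(x)=a\,r\partial_r+c\,\partial_\vartheta$. Its eigenvalues on $\nu_x$ are $a\pm ic$, so $c\ne0$ by Lemma \ref{lem:zero}. The form $d\vartheta$ is a local section of $\A^*$, so $\int_{\ell_j}d\vartheta\to cT\ne0$. For large $j$, the contractible loop $\ell_j$ is then a non-zero multiple of a meridian, contrary to the hypothesis.
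\end{proof}

Case (1) holds for algebroids that are locally products of $b^k$-tangent bundles, where the action is diagonal. It also holds when the isotropy is spanned by vector fields vanishing along a single hypersurface, since their linearisations have rank at most one. This covers the $0$, edge, scattering and fibred cusp tangent bundles, as well as Example \ref{ex:edge}. Case (2) holds, for instance, for every coorientable divisor in a sphere.

\section{The elliptic setting}\label{sec:elliptic}

We now prove Theorem \ref{thm:elliptic}. We start from an example without periodic orbits, and make it overtwisted inside a flow box.

\subsection{Preliminary remarks}

In dimension $3$, the Reeb vector field of an elliptic contact form vanishes along the divisor $D$. Indeed, for $x\in D$ the isotropy $\mathfrak g_x$ is an abelian plane in $\A_x$. It is isotropic for $d\alpha$, so it contains $R(x)$. We therefore only need to exclude periodic orbits in $M\setminus D$.

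Let $h$ be a function and $\lambda$ a $1$-form on a surface $\Sigma$. The form $\alpha=h\,d\varphi+\lambda$ on $\Sigma\times\NS^1$ satisfies
\[
\alpha\wedge d\alpha=\Omega(\lambda)\wedge d\varphi,\qquad\Omega(\lambda):=h\,d\lambda+\lambda\wedge dh.
\]
Suppose that it is contact and that $h$ has no critical points. As $\iota_{\partial_\varphi}d\alpha=-dh$, the Reeb field projects to a nowhere vanishing vector field tangent to the level curves of $h$. If no level curve is closed, there are no periodic orbits.

Take $\Sigma=\RR\times\NS^1$, with coordinates $(s,y)$, and
\[
h=\sin y+\tfrac12\tanh s,\qquad\lambda=\cos y\,ds.
\]
The use of a monotone term to destroy closed orbits comes from \cite[Section 3]{dPP18}. Here $\Omega(\lambda)=(1+\frac12\tanh s\sin y)\,ds\wedge dy$. In the coordinate $e^{s+i\varphi}\in\CC P^1$, the form $\alpha$ extends to an elliptic contact form on $\CC P^1\times\NS^1$, with divisor $\{0,\infty\}\times\NS^1$.

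The level curves of $h$ are graphs over proper subintervals of the $y$-circle, so none is closed. Since $h$ is injective on $\{y=0\}$, each Reeb trajectory meets the transversal $\{y=0\}$ at most once. Around a point of this transversal, take a thin Darboux box in which
\[
\alpha=dt+q\,d\varphi,\qquad(q,t)\in Q=[0,\delta']\times[-\delta,\delta].
\]
From now on $(\sqrt q,\varphi)$ are polar coordinates in this box. We choose it so that each of its Reeb segments crosses the transversal. Then no trajectory passes through the box twice.

\subsection{The modification}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
\emph{The function.} Let $\chi\ge0$ have support $[q_-,q_+]\subset(0,\delta')$, and be such that $q-\chi(q)$ takes negative values and has only simple zeros. Let $\psi\ge0$ be supported in $(-\delta,\delta)$, with $\psi(0)=1$ and with $0$ as its only critical point in $\{\psi>0\}$. On $Q$, put
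\[
h(q,t)=q-\chi(q)\psi(t).
\]
At a critical point we have $\chi'\psi=1$ and $\chi\psi'=0$. So all critical points lie on the segment $I=[q_-,q_+]\times\{0\}$, and $0$ is a regular value.

No level curve in $Q\setminus I$ is closed. Such a curve would enclose a critical point, and hence all of $I$. It would then cross $\{t=0\}$ on both sides of $I$, where $h=q$ takes different values.

Choose $t_1>0$ such that $h(\cdot,t_1)$ takes negative values. Let $\Delta\subset\{|t|<t_1\}$ be a closed disc in the interior of $Q$, containing $I$ in its interior, with $\partial\Delta$ transverse to $\{h=0\}$. Then $h$ takes both signs on $\partial\Delta$. Put $\Sigma=Q\setminus\operatorname{int}\Delta$, oriented by $dt\wedge dq$.

\emph{The $1$-form.} Choose collar coordinates $(y,z)$ along $\partial\Delta=\{z=0\}$ in which $h(y,0)=g(y)\sin my$, with $g>0$ and $m\ge1$. Near $\partial\Delta$, put
\[
\lambda_0=\pm g(y)\cos(my)\,\frac{dz}z.
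\]
Along $\partial\Delta$ we have $\Omega(\lambda_0)=\pm mg^2\frac{dz}z\wedge dy$, as a $b$-form. We choose the sign that makes it positive. Near $\partial Q$, put $\lambda_0=dt$.

Along $\{h=0\}$, positivity of $\Omega(\lambda_0)$ is the pointwise convex condition $\lambda_0\wedge dh>0$. We can thus extend $\lambda_0$ over $\Sigma$ so that it holds. The set $K=\{\Omega(\lambda_0)\le0\}$ is then a compact subset of the interior of
\[
U=\{h\ne0\}\cap(\Sigma\setminus\partial Q).
\]

Every component of $U$ meets $\partial\Delta$. Suppose that one does not. As it contains no critical point, $|h|$ attains its maximum over the closure at a point of $\partial Q\setminus\{q=0\}$. The component then contains a collar of this connected set. So it contains $(q_+,\delta')\times\{0\}$, which crosses $\partial\Delta$, a contradiction.

Thus $H^2_c(U)=0$, where forms are not required to vanish on $\partial\Delta$. Hence there is a smooth $1$-form $\mu$ with compact support in $U$ such that $d\mu\ge0$ everywhere and $d\mu>0$ on $K$. For $\lambda=\lambda_0+Nh\mu$ we have
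\[
\Omega(\lambda)=\Omega(\lambda_0)+Nh^2d\mu,
\]
which is a positive $b$-form when $N$ is large.

\emph{The manifold.} Replace the Darboux box by $(\Sigma\times\NS^1,h\,d\varphi+\lambda)$, collapsing the circles over $\{q=0\}$ and over $\partial\Delta$. Nothing has changed over a neighbourhood of $\partial Q$. Near $\partial\Delta$ we use the smooth coordinate $\zeta=\sqrt z\,e^{i\varphi}$, for which $dz/z=2\,d\log|\zeta|$. We obtain a closed $3$-manifold $M$ with an elliptic contact form. Its divisor $D$ has one new component, defined by $|\zeta|^2$.

Consider a Reeb trajectory in $M\setminus D$. If it misses the box, it is an old trajectory and is not periodic. If it leaves the box, it never returns. Inside the box, it either runs along the axis or projects to a non-closed level curve of $h$. So there are no periodic orbits in $M\setminus D$.

Finally, consider the segment of $\{t=t_1\}$ from $q=0$ to the first positive zero of $h$. It sweeps out an embedded disc in $M\setminus D$ with Legendrian boundary. By rotational symmetry, the contact framing of the boundary agrees with the framing given by the disc. Hence $M\setminus D$ is overtwisted.
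\end{proof}

\begin{thebibliography}{FMOP23}
\bibitem[AH09]{AH09} P. Albers and H. Hofer, \emph{On the Weinstein conjecture in higher dimensions}, Comment. Math. Helv. 84 (2009); arXiv:0705.3953.
\bibitem[Alv20]{Alv20} D. \'Alvarez, \emph{Complete Lie algebroid actions and the integrability of Lie algebroids}, arXiv:2011.11823.
\bibitem[AB15]{AB15} J. A. \'Alvarez L\'opez and R. Barral Lij\'o, \emph{Bounded geometry and leaves}, arXiv:1504.06835.
\bibitem[AB20]{AB20} J. A. \'Alvarez L\'opez and R. Barral Lij\'o, \emph{Realization of manifolds as leaves using graph colorings}, arXiv:2002.08662.
\bibitem[BWZ17]{BWZ17} Y. Bae, K. Wiegand and K. Zehmisch, \emph{Periodic orbits in virtually contact structures}, arXiv:1705.02208.
\bibitem[BdPW23]{BdPW23} F. Bischoff, \'A. del Pino and A. Witte, \emph{Jets of foliations and $b^k$-algebroids}, arXiv:2311.17045.
\bibitem[Bor63]{Bor63} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).
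\bibitem[BEM15]{BEM15} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015).
\bibitem[Bui20]{Bui20} Q.-T. Bui, \emph{Injectivity radius of manifolds with a Lie structure at infinity}, arXiv:2010.02764.
\bibitem[CC00]{CC00} A. Candel and L. Conlon, \emph{Foliations I}, American Mathematical Society, 2000.
\bibitem[CF03]{CF03} M. Crainic and R. L. Fernandes, \emph{Integrability of Lie brackets}, Ann. of Math. 157 (2003).
\bibitem[Deb01]{Deb01} C. Debord, \emph{Holonomy groupoids of singular foliations}, J. Differential Geom. 58 (2001).
\bibitem[dPP18]{dPP18} \'A. del Pino and F. Presas, \emph{The foliated Weinstein conjecture}, Int. Math. Res. Not. (2018); arXiv:1509.05268.
\bibitem[dPW22]{dPW22} \'A. del Pino and A. Witte, \emph{Regularisation of Lie algebroids and applications}, arXiv:2211.14891.
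\bibitem[Fel62]{Fel62} J. M. G. Fell, \emph{A Hausdorff topology for the closed subsets of a locally compact non-Hausdorff space}, Proc. Amer. Math. Soc. 13 (1962).
\bibitem[FMOP23]{FMOP23} J. Fontana-McNally, E. Miranda, C. Oms and D. Peralta-Salas, \emph{A counterexample to the singular Weinstein conjecture}, arXiv:2310.19918.
\bibitem[Fra23]{Fra23} M. Francis, \emph{On singular foliations tangent to a given hypersurface}, arXiv:2311.03940.
\bibitem[Hof93]{Hof93} H. Hofer, \emph{Pseudoholomorphic curves in symplectizations with applications to the Weinstein conjecture in dimension three}, Invent. Math. 114 (1993).
\bibitem[Les13]{Les13} P. Lessa, \emph{Reeb stability and the Gromov--Hausdorff limits of leaves in compact foliations}, arXiv:1304.6204.
\bibitem[MO21]{MO21} E. Miranda and C. Oms, \emph{The singular Weinstein conjecture}, Adv. Math. 389 (2021).
\bibitem[Nie06]{Nie06} K. Niederkr\"uger, \emph{The plastikstufe -- a generalization of the overtwisted disk to higher dimensions}, Algebr. Geom. Topol. 6 (2006).
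\bibitem[Sco16]{Sco16} G. Scott, \emph{The geometry of $b^k$ manifolds}, J. Symplectic Geom. 14 (2016).
\bibitem[Sik94]{Sik94} J.-C. Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Birkh\"auser, 1994.
\bibitem[Yor69]{Yor69} J. A. Yorke, \emph{Periods of periodic solutions and the Lipschitz constant}, Proc. Amer. Math. Soc. 22 (1969).
\end{thebibliography}
\end{document}
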